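# Rank-two ample bundles with small $c_2$ on Hirzebruch and del Pezzo surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

We work over $\mathbb C$. Ishihara [I] classified the ample rank-two bundles with $c_2\le 6$ on Hirzebruch surfaces and with $c_2\le3$ on del Pezzo surfaces. Earlier classifications, by Lanteri–Sommese, Ballico–Lanteri and Noma, assumed global generation and $c_2\le2$.

Ishihara deduces his main theorem from sharper statements, which cover $c_2\le e+6$ on $\mathbb F_e$, $c_2\le d+2$ in degree $d\le7$, and $c_2\le c_1+2$ on $\mathbb P^2$. We prove all of these sharper statements. His side results on $c_1^2$ and $(c_2+1)^2-c_1^2$ are not treated.

His is the only proof I know, although I could not search the literature. It divides into cases according to the sign of $c_1^2-4c_2$ and the nefness of adjoint divisors. It uses:

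- Bogomolov's instability theorem and Ballico's inequality;
- Mori's cone theorem and the base-point-free theorem;
- the enumeration of all $(-1)$-curves on del Pezzo surfaces;
- classification results of Fujita, Van de Ven and Szurek–Wiśniewski.

**What is new is the proof**, which needs none of these. On each surface we choose one line subsheaf of the bundle so that Whitney's formula writes $c_2$ as a sum of nonnegative terms. These are identities (2), (4) and (5) below, and the lists are read off from them. The tools are Riemann–Roch, Serre duality, Kodaira vanishing for line bundles, and textbook geometry of rational surfaces.

**Credits.** Presenting a bundle by a line subsheaf goes back to Schwarzenberger and Serre. The subsheaf in §4 is the standard one on a ruled surface (Brînzănescu–Stoia; see also Brosius). Ishihara also uses positivity of the quotient, and he applies Riemann–Roch to $E\otimes K_S$ after determining $c_1$. Here we apply it first, which makes that determination unnecessary. Lemma 2 is a known decomposition of nef classes, which I recall from Testa's work on rational curves on del Pezzo surfaces. The flag variety computation in §6 follows Van de Ven's method. All of these steps are proved below.

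## 2. Statements

Throughout, $E$ is an ample rank-two bundle on $S$, and $c_i=c_i(E)$. Line bundles are written additively.

Let $\rho:\mathbb F_e\to\mathbb P^1$ be the ruling, $F$ a fibre, and $H$ a section with $H^2=-e$. Put
$$[p,l]=pH+(l+pe)F.$$
This class has degree $p$ on $F$ and degree $l$ on $H$. It is ample exactly when $p,l\ge1$.

**Theorem A.** *On $\mathbb F_e$ we have $c_2\ge e+2$. If $c_2\le e+6$, then, up to exchanging the rulings when $e=0$, $E$ is one of the following.*

- **(A1)** *$[1,l]\oplus[1,m]$, with $l\ge m\ge1$ and $l+m\le6$. Here $c_2=e+l+m$.*
- **(A2)** *$[2,l]\oplus[1,m]$, with $l,m\ge1$ and $e+l+2m\le6$, and with $l+m\ge3$ if $e=0$. Here $c_2=2e+l+2m$.*
- **(A3)** *$[3,3]\oplus[1,1]$ with $e=0$, or $[3,1]\oplus[1,1]$ with $e=1$. Here $c_2=e+6$.*
- **(A4)** *A nonsplit extension $0\to[2,l]\to E\to[1,m]\to0$, with*
$$(e,l,m)=(0,0,3),\ (1,0,2),\ (1,-1,3),\ (2,0,2).$$
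*Here $c_2=6,6,7,8$ respectively.*

A *$0$-curve* is a smooth rational curve of self-intersection $0$.

**Theorem B.** *Let $S$ be a del Pezzo surface of degree $d\le7$, and put $A=-K_S$. Then $c_2\ge d$. If $c_2\le d+2$, one of the following holds.*

- **(B1)** *$E\cong A\oplus(A+N)$ and $c_2=d+A\cdot N$, with $N$ in the table below.*
- **(B2)** *$c_2=d+1$, $d\ge2$, and there is an exact sequence $0\to A\to E\to I_x\otimes A\to0$ for a point $x$.*
- **(B3)** *$c_2=d+2$ and $c_1=2A$. If $d=1$, there is an exact sequence $0\to\mathcal O\to E\to I_Z(2A)\to0$ with $Z$ of length $3$.*

| $A\cdot N$ | $N$ |
|---|---|
| $0$ | $0$ |
| $1$ | $A$ (with $d=1$) |
| $2$ | a $0$-curve; $A$ (with $d=2$); $2A$ (with $d=1$); $A+C$ (with $d=1$ and $C$ a $(-1)$-curve) |

**Theorem C.** *On $\mathbb P^2$ we have $c_2\ge c_1-1$, and $c_2\le6$ implies $c_2\le c_1+2$. If $c_2\le c_1+2$, then $E$ is one of the following.*

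- **(C1)** *$\mathcal O(l)\oplus\mathcal O(1)$ with $l\ge1$, or $\mathcal O(l)\oplus\mathcal O(2)$ with $2\le l\le4$.*
- **(C2)** *$T_{\mathbb P^2}$ or $T_{\mathbb P^2}(1)$, with $c_2=3$ or $7$ respectively.*
- **(C3)** *An extension $0\to\mathcal O(l)\to E\to I_x(2)\to0$, with $l=2$ (strictly slope-semistable, $c_2=5$) or $l=3$ (unstable, $c_2=7$).*
- **(C4)** *A stable extension $0\to\mathcal O(1)\to E\to I_Z(3)\to0$ with $Z$ of length $3$. Here $c_2=6$, and there is a resolution $0\to\mathcal O(-1)^{2}\to\mathcal O^{4}\to E(-1)\to0$.*

The correspondence with [I] is as follows.

- Theorem A is [I, 2.8 and 2.9]. For $c_2\le6$ it gives the $22+7+1+2=32$ entries of [I, 2.11].
- Theorem B contains [I, 3.9, 3.11 and 3.13]. For $c_2\le3$ it gives the nine entries of [I, 3.14]. Ishihara writes the sequences on a blow-up, and we translate them at the end of §5.
- Theorem C contains [I, 4.3, 4.5 and 4.7].

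The del Pezzo surfaces of degree greater than $7$ are $\mathbb F_0$, $\mathbb F_1$ and $\mathbb P^2$, so every del Pezzo surface is covered.

## 3. The basic sequence

Quotient line bundles of an ample bundle on a curve have positive degree. In particular, on a smooth rational curve $C$ the bundle $E$ splits into two positive summands, so $c_1\cdot C\ge2$.

Let $L_0\to E$ be a nonzero map from a line bundle, and let $D\ge0$ be the divisorial part of its zero scheme. Its *saturation* $L=L_0+D\to E$ vanishes on a finite scheme $Z$, whose length we call $z$. The Koszul complex gives
$$0\to L\to E\to I_Z\otimes M\to0,\qquad c_1=L+M,\qquad c_2=L\cdot M+z. \tag{1}$$

**Lemma 1.**

(a) *$M\cdot C>\operatorname{length}(Z\cap C)$ for every smooth irreducible curve $C$.*

(b) *$c_1\cdot L<c_1^2-c_2$. Equivalently, $z<M^2$.*

(c) *$H^2(E(K_S+B))=0$ for every nef divisor $B$.*

*Proof.* (a) The line bundle $M|_C(-(Z\cap C))$ is a quotient of $E|_C$.

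(b) Let $\xi$ be the ample tautological class of $f:\mathbb P(E)\to S$. The map $L\to E$ defines a nonzero effective divisor of class $\xi-f^*L$. Hence
$$0<\xi^2(\xi-f^*L)=c_1^2-c_2-c_1\cdot L=M^2-z.$$

(c) The dual space is $\operatorname{Hom}(E,-B)$. A nonzero element, restricted to a general hyperplane section, would give a quotient line bundle of degree at most $0$. ∎

## 4. Proof of Theorem A

We use the standard formulas
$$[p,l]\cdot[q,m]=epq+pm+ql,\qquad H^1([a,b])=\bigoplus_{i=0}^{a}H^1(\mathbb P^1,\mathcal O(b+ie))\quad(a\ge0).$$

Put $h=c_1\cdot H\ge2$. Let $\mathcal O(p)\oplus\mathcal O(q)$, with $p\ge q\ge1$, be the restriction of $E$ to a general fibre. If $e=0$, choose the ruling so that $c_1\cdot H\ge c_1\cdot F$, that is, $h\ge p+q$.

Since $\rho_*(E(-pH))$ is a nonzero vector bundle on $\mathbb P^1$, there is a largest $l$ admitting a nonzero map $L=[p,l]\to E$. This map is saturated: vanishing on a fibre would contradict the choice of $l$, and vanishing on any other curve would contradict the general splitting type.

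We obtain (1) with $M=[q,m]$ and $l+m=h$. Lemma 1(a) gives $m\ge1$. Therefore
$$\boxed{c_2=epq+(p-q)m+qh+z.}\tag{2}$$
In particular, $c_2\ge e+2$.

Assume $c_2\le e+6$. If $q\ge2$, then (2) gives $c_2\ge4e+4>e+6$ when $e\ge1$, and $c_2\ge2h\ge8$ when $e=0$. Thus $q=1$. Lemma 1(a), applied to every fibre, now gives $Z=\emptyset$. So (2) yields
$$(p-1)(e+m)+h\le6. \tag{3}$$
Since $\operatorname{Ext}^1(M,L)=H^1([p-1,l-m])$, sequence (1) splits whenever $l\ge m-1$.

**Case $p=1$.** Twist (1) by $-[1,l+1]$. The maximality of $l$ and $H^1([0,-1])=0$ give $H^0([0,m-l-1])=0$. Thus $l\ge m$, and we get (A1).

**Case $p=2$.** Here (3) reads $e+l+2m\le6$. If $l\ge1$, then $m\le2$, so (1) splits and we get (A2).

If $l\le0$, then $L$ is not ample, so (1) does not split. We have $m\ge h\ge2$ and $e+m+h\le6$, with $h\ge3$ if $e=0$. The solutions are
$$(e,h,m)=(0,3,3),\ (1,2,2),\ (1,2,3),\ (2,2,2),$$
which give (A4).

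**Case $p\ge3$.** If $e=0$, then $h\ge4$, and (3) forces $(p,m,h)=(3,1,4)$. If $e\ge1$, it forces $(e,p,m,h)=(1,3,1,2)$. Both sequences split, giving (A3). ∎

## 5. Proof of Theorem B

Call $A\cdot P$ the *degree* of a divisor class $P$. Every $(-1)$-curve has degree $1$.

**Lemma 2.** *If $P\cdot C\ge0$ for every $(-1)$-curve $C$, then $P$ is nef. If moreover $A\cdot P\le2$, then $P$ is in the table of Theorem B.*

*Proof.* We show that $P$ is a sum, possibly empty, of nef classes of three kinds:

1. $\sigma^*(-K_T)$, for a birational morphism $\sigma:S\to T$ to a del Pezzo surface, possibly the identity. Its degree is $K_T^2\ge d$.
2. The fibre class of a morphism $S\to\mathbb P^1$ whose general fibre is a $0$-curve. Its degree is $2$.
3. The pullback of a line under a birational morphism $S\to\mathbb P^2$. Its degree is $3$.

Both assertions follow, because the table lists the sums of degree at most $2$. The entry $A+C$ is the first kind with $d=1$ and $K_T^2=2$.

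We use descending induction on $d$. If $d=7$, then $S$ is the plane blown up at two points. Let $\ell$ be the line class and $C_1,C_2$ the exceptional curves. The $(-1)$-curves $C_1,\ C_2,\ \ell-C_1-C_2$ form a basis of $\operatorname{Pic}S$. The dual basis is $\ell-C_1,\ \ell-C_2,\ \ell$, and $P$ has nonnegative coordinates in it, as required.

If $d\le6$, choose a $(-1)$-curve $C_0$ minimizing $t=P\cdot C_0$. Contract it by $\sigma:S\to T$, so that $T$ is del Pezzo of degree $d+1$. The class $P-tA$ is nonnegative on all $(-1)$-curves and zero on $C_0$, so it equals $\sigma^*P'$ for some $P'$.

A $(-1)$-curve of $T$ misses $\sigma(C_0)$, since otherwise its strict transform would have degree $0$. It therefore pulls back to a $(-1)$-curve, and so $P'$ satisfies the hypothesis. The three kinds are preserved by pullback, so $P=tA+\sigma^*P'$ has the required form. ∎

Now suppose $k:=c_2-d\le2$, and put $N=c_1-2A$. Since $c_1\cdot C\ge2$ on $(-1)$-curves, Lemma 2 applies to $N$.

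**Suppose first that $N=0$ and $k=2$.** This is (B3), and only the sequence for $d=1$ needs proof. In that case Riemann–Roch gives $\chi(E)=2$, so $E$ has a nonzero section by Lemma 1(c). Its saturation is $\mathcal O(D)$ with $D\ge0$. Lemma 1(b) gives $2A\cdot D<4-3$. Thus $D=0$, and (1) is the required sequence.

**In every other case**, Riemann–Roch gives
$$\chi(E(-A))=2-k+\tfrac12(N^2+3A\cdot N)>0.$$
By Lemma 1(c) there is a nonzero map $A\to E$. Saturating it gives (1) with
$$L=A+D,\qquad M=A+P,\qquad D\ge0,\qquad D+P=N.$$
By Lemma 1(a), $P$ is nonnegative on $(-1)$-curves, so Lemma 2 applies to $P$. The formula for $c_2$ becomes
$$\boxed{k=A\cdot D+A\cdot P+D\cdot P+z.}\tag{4}$$
Every term on the right is nonnegative, which proves $c_2\ge d$.

If $D$ and $P$ were both nonzero, (4) would force $A\cdot D=A\cdot P=1$ and $D\cdot P=0$. But then $P=A$ by the table, so $D\cdot P=1$, a contradiction. Consequently
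$$\{L,M\}=\{A,A+N\},\qquad k=A\cdot N+z,$$
and $N$ is in the table.

**Case $z=0$.** The extension class lies in $H^1(N)$ or $H^1(-N)$. The first group vanishes by Kodaira, since $N-K_S$ is ample. The second vanishes as well:

- For $N=0$, this holds because $S$ is rational.
- For $N=A$ or $2A$, it is Kodaira vanishing.
- For a $0$-curve $N$, use $0\to\mathcal O(-N)\to\mathcal O\to\mathcal O_N\to0$.
- For $N=A+C$, the group is dual to $H^1(\mathcal O(C))$. Use $0\to\mathcal O\to\mathcal O(C)\to\mathcal O_C(-1)\to0$.

Thus (1) splits, giving (B1).

**Case $z>0$, $N=0$.** We have already treated $k=2$, so $z=k=1$. Lemma 1(b) gives $d=M^2>1$. This is (B2).

**Case $z>0$, $N\ne0$.** Then $z=A\cdot N=1$, so $Z$ is a point $x$, $d=1$ and $N=A$. Lemma 1(b) forces $M=2A$ and $L=A$. But
$$\operatorname{Ext}^1(I_x(2A),A)=\operatorname{Ext}^1(I_x,K_S)=H^1(I_x)^\vee=0.$$
So (1) splits, which is impossible because $E$ is locally free. ∎

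**The form of the sequences in [I].** In (B2), and in (B3) with $d=1$, the scheme $Z$ is a local complete intersection of length at most $3$. It is curvilinear, since two equations in $\mathfrak m_x^2$ would give length at least $4$.

Let $\pi:S'\to S$ blow up its possibly infinitely near points. Then $I_Z\mathcal O_{S'}=\mathcal O(-\Phi)$, where $\Phi$ is the sum of the total transforms of the exceptional curves. Hence (1) induces
$$0\to\pi^*L+\Phi\to\pi^*E\to\pi^*M-\Phi\to0.$$
This does not split, because on the last exceptional curve $\pi^*E$ is trivial while $\Phi$ has degree $-1$. These are Ishihara's sequences.

## 6. Proof of Theorem C

Put $k=c_2(E(-1))=c_2-c_1+1$.

**If $c_1\le3$, then $k\in\{0,1\}$.** Indeed, $E$ then has splitting type $(c_1-1,1)$ on every line. Pull it back to the flag variety $X\subset\mathbb P^2\times\check{\mathbb P}^2$. The two hyperplane classes $u,v$ satisfy $u^3=v^3=0$ and $u^2v=uv^2=1$.

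If $c_1=2$, then $E(-1)_X$ is trivial on the fibres over $\check{\mathbb P}^2$, so it is a pullback from $\check{\mathbb P}^2$. Thus $ku^2$ is a multiple of $v^2$, and multiplying by $v$ gives $k=0$.

If $c_1=3$, then $E(-2)_X$ has type $(0,-1)$ on these fibres. Its direct image is a line bundle, which pulls back to a subbundle of some class $tv$. Since $E(-2)$ has Chern classes $(-1,k)$, Whitney's formula gives $ku^2=tv(-u-tv)$. Multiplying by $v$ and by $u$ gives $k=-t$ and $t+t^2=0$, proving the claim.

It follows that $c_2\le6$ implies $k\le3$, whatever the value of $c_1$.

**Now assume $k\le3$.** Using the claim when $c_1=2$, we get
$$\chi(E(-1))=2+\tfrac12(c_1-2)(c_1+1)-k>0.$$
By Lemma 1(c), the largest $l$ with $H^0(E(-l))\ne0$ satisfies $l\ge1$. A nonzero map $\mathcal O(l)\to E$ is saturated, so we obtain (1) with $M=\mathcal O(m)$, $m\ge1$, and
$$\boxed{k=(l-1)(m-1)+z.}\tag{5}$$
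In particular, $k\ge0$. The maximality of $l$ gives $H^0(I_Z(m-l-1))=0$, so
$$z\ge\binom{m-l+1}{2}\quad\text{if } m>l. \tag{6}$$

- If $m=1$, Lemma 1(a) applied to lines gives $z=0$.
- If $m=2$, it gives $z\le1$, since any subscheme of length two lies on a line. By (5) and (6), either $z=0$ and $2\le l\le4$, or $z=1$ and $1\le l\le3$.
- If $m\ge3$, then (5) and (6) leave only $(l,m,z)=(2,3,1)$ and $(1,3,3)$.

When $z=0$ the sequence splits, giving (C1).

When $z=1$ and $m=l+1$, the space $\operatorname{Ext}^1(I_x(1),\mathcal O)=H^1(I_x(-2))^\vee$ is one-dimensional. Its nonsplit extension is $T_{\mathbb P^2}(-1)$, which has a section vanishing exactly at $x$. This gives (C2).

The remaining cases are (C3) and (C4). The stability assertions hold because $l$ is the largest degree of a line subsheaf. In (C4) we have $H^0(I_Z(1))=0$, so $Z$ has the standard resolution of a noncollinear scheme of length three:
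$$0\to\mathcal O(-1)^2\to\mathcal O^3\to I_Z(2)\to0.$$
Since $H^1(\mathcal O)=0$, the three generators lift to $E(-1)$. Together with the section $\mathcal O\to E(-1)$, they give the stated resolution. ∎

## 7. Complement: the listed cases occur

The proofs of Theorems A–C are complete and do not use this section.

The listed direct sums and twisted tangent bundles are ample. For (B3) with $d=1$, Fujita showed that an ample example exists with $Z$ three generic points ([F, (2.8)], as quoted in [I, 3.7]). Like Ishihara, we refer to Fujita for that example. The examples for (A4), (B2), (C3) and (C4), most of which [I] takes from Fujisawa, all follow from one criterion. It extends the argument of [I, 2.10].

**Lemma 3.** *Let $E$ be any rank-two bundle with a sequence (1), where $Z$ is reduced or empty. Let $\pi:Y\to S$ be the blow-up of $Z$, with exceptional divisor $\Phi$. Suppose that:*

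- *$\pi^*M-\Phi$ is ample;*
- *$L=\mathcal O(D)$ with $D$ effective and nonzero;*
- *$E$ is ample on each irreducible curve contained in $D$ or disjoint from $D$.*

*Then $E$ is ample.*

*Proof.* The map $L\to E$ cuts out a copy of $Y$ in $\mathbb P(E)$, with $\xi|_Y=\pi^*M-\Phi$. Thus $\xi$ is ample on every component of $\Delta=Y+f^*D\in|\xi|$.

Let $V\subset\mathbb P(E)$ be a subvariety of dimension $n\ge1$. If $V\subset\Delta$, then $\xi^nV>0$. If $V$ meets $\Delta$ without lying in it, then $\xi^nV=\xi^{n-1}(\Delta\cap V)>0$. If $V$ misses $\Delta$, then $f(V)$ is a point or a curve disjoint from $D$, so $\xi|_V$ is ample. The Nakai–Moishezon criterion applies. ∎

**(B2), (C3), (C4).** Take $Z$ general. Since $H^2(L-M)=0$, Serre's construction gives a locally free extension. The class $\pi^*M-\Phi$ is $[1,1]$ on $\mathbb F_1$ in (C3), and is the anticanonical class of a del Pezzo surface in the other two cases. Choose $D\in|L|$ missing $Z$. It meets every curve, and on its components $E$ is an extension of ample line bundles. Lemma 3 applies.

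**(A4), $e\ge1$.** Take $D=2H+(l+2e)F$, whose support $H\cup F$ meets every curve. Any extension is ample on $F$. On $H$, since $l+m=2$ and $m\ge1$, there is an extension
$$0\to\mathcal O(l)\to\mathcal O(1)^2\to\mathcal O(m)\to0.$$
Its class lifts to $S$, because $L-M-H$ is a multiple of $F$ and so has vanishing $H^2$. Lemma 3 applies to the lift.

**(A4), $e=0$.** Choose a tensor of rank two in
$$\operatorname{Ext}^1(M,L)=H^0(\mathbb P^1,\mathcal O(1))\otimes H^1(\mathbb P^1,\mathcal O(-3)).$$
On every member of $|H|$ it restricts to a nonsplit extension of $\mathcal O(3)$ by $\mathcal O$, which is $\mathcal O(1)\oplus\mathcal O(2)$. Lemma 3 applies with $D=2H$.
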